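\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\J}{\mathcal J}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Rough kernels and integration by parts]{The weak-type $(1,1)$ of rough
homogeneous convolution operators via integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tao's theorem that, on any homogeneous group, a
homogeneous singular integral with an $L\log L$ kernel is of weak-type $(1,1)$
and bounded on $L^p$, $1<p<\infty$. The iterated $TT^*$ method is not used.
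Instead we write the kernel as a divergence, after which the required
orthogonality comes from exchanging two derivatives in an inner product.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\HH=\R^n$ is a homogeneous group with dilations
$x\mapsto t\circ x$, norm $\rho$ and homogeneous dimension $N$, and $K$ is a
kernel obeying
$$K(t\circ x)=t^{-N}K(x)\qquad(t>0,\ x\ne0).$$
It is determined by its restriction $K_0$ to the annulus
$A_0=\{1\le\rho\le2\}$, and no smoothness is assumed. When $K_0$ is integrable
with mean zero, the operator
\begin{equation}\label{pv}
Tf(x)=\mathrm{p.v.}\int f(y)K(y^{-1}x)\,dy
\end{equation}
is defined on test functions.

In isotropic Euclidean space, Calder\'on and Zygmund \cite{CZ} proved the $L^p$
bounds for $K_0\in L\log L$. Following work of Christ \cite{Ch} on maximal
functions, weak-type $(1,1)$ bounds in the plane were found by Christ and Rubio
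de Francia \cite{CR} and by Hofmann \cite{Ho}. Seeger \cite{Se} settled the
$L\log L$ case in all dimensions by a microlocal decomposition. Tao \cite{Tao}
then extended these results to all homogeneous groups, as follows.

\begin{theorem}\label{L2}
For $K_0\in L\log L$ with mean zero, the operator \eqref{pv} satisfies
$\|Tf\|_2\lesssim\|K_0\|_{L\log L}\|f\|_2$.
\end{theorem}

\begin{theorem}\label{weak}
Let $K_0\in L\log L$. Let $T$ be any bounded linear operator on $L^2$ such that
$Tf=f*K$ a.e.\ off the support of $f$, for all compactly supported $f\in L^2$.
Then for all $f\in L^1\cap L^2$ and $\lambda>0$,
$$|\{|Tf|>\lambda\}|\lesssim
(\|T\|_{L^2\to L^2}+\|K_0\|_{L\log L})\,\lambda^{-1}\|f\|_1.$$
\end{theorem}

Theorem \ref{weak} applies to the $L^2$ extension of \eqref{pv} and to its
adjoint, whose kernel is $K(x^{-1})$. Marcinkiewicz interpolation therefore
gives

\begin{corollary}
For $K_0\in L\log L$ with mean zero, the operator \eqref{pv} is of weak-type
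$(1,1)$ and of strong-type $(p,p)$ for every $1<p<\infty$.
\end{corollary}

Our purpose is to give a simpler proof of both theorems. The kernel is regular
in just one direction, and the strategy of \cite{Tao} is to accumulate $n$
directions by composition. For Theorem \ref{weak}, an operator of $TT^*$ type
is raised to the power $2^{2n-3}$, $n$ factors with monotone scales are
selected, and the resulting integral is split according to the size of a
Jacobian. This calls for a non-isotropic exterior calculus, a sieve, and an
equidistribution estimate based on the John--Nirenberg inequality. Theorem
\ref{L2} takes a separate iteration and a Littlewood--Paley decomposition.
Later work on homogeneous groups, such as \cite{Sa} and \cite{FL}, builds on
this method, and we know of no other proof of Theorem \ref{weak}.

We use none of these devices. The idea is already visible in Euclidean space.
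Suppose that $w\cdot\nabla u$ and $w'\cdot\nabla u'$ are small, and that
$w-w'=te_i$. Since
$\langle\partial_pu,\partial_qu'\rangle=\langle\partial_qu,\partial_pu'\rangle$,
we have
\begin{equation}\label{idea}
t\,\langle\partial_iu,\partial_iu'\rangle
=\langle w\cdot\nabla u,\partial_iu'\rangle
-\langle\partial_iu,w'\cdot\nabla u'\rangle ,
\end{equation}
so $\partial_iu$ and $\partial_iu'$ are nearly orthogonal. We write a dyadic
piece of $K$ as a divergence $\sum_i\partial_ig_i$, and cut $g_i$ into pieces on
which the radial vector field is close to a constant $w$. By \eqref{idea}, the
contributions of these pieces are nearly orthogonal as $w$ runs along a line
parallel to $e_i$. This gains a power over the Cauchy--Schwarz inequality,
which is all that is needed. On a group the identity acquires only a
commutator term of lower order. Unequal dilation exponents are dealt with by
one more use of the same identity.

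Several ingredients are borrowed. The reductions in Sections \ref{s:cotlar} and
\ref{s:cz} are the standard ones of \cite{CR,Se,Tao}. Cutting the kernel into
small sectors and counting their overlaps comes from \cite{Se}. The map $X$ of
Section \ref{s:fields}, and the removal of balls of high multiplicity, come
from \cite{Tao}. Writing the kernel as a divergence is a local form of the use
of Riesz transforms in \cite{CZ}. The exchange of derivatives is the mechanism
of the div--curl lemma of Murat and Tartar \cite{Mu}. Corollary \ref{one} is a
discrete velocity averaging lemma in the sense of \cite{GLPS}; see
\cite{JLT,AL} for commutator and energy proofs of such lemmas. No result of
these papers is assumed. Beyond basic facts on homogeneous groups and Sobolev
spaces, the proofs of the two theorems quote only the Cotlar--Stein lemma and
the Calder\'on--Zygmund decomposition.

\section{Notation}\label{s:notation}

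After taking real and imaginary parts, we may assume that all functions are
real. Constants $C$ (large) and $\eps$ (small), and the constants implicit in
$\lesssim$, $\sim$ and $O(\cdot)$, depend only on $\HH$, $\rho$ and constants
already chosen. They need not be the same at each occurrence.

The product and the inverse on $\HH=\R^n$ are polynomial maps, the identity is
$0$, and the dilations
$$t\circ x=(t^{\alpha_1}x_1,\dots,t^{\alpha_n}x_n),\qquad
0<\alpha_1\le\dots\le\alpha_n,$$
are automorphisms. We have $N=\sum\alpha_i$. The norm $\rho$ is continuous,
positive away from $0$, and satisfies $\rho(t\circ x)=t\rho(x)$. It follows
that $\rho(xy)\lesssim\rho(x)+\rho(y)$, that $\rho(x^{-1})\sim\rho(x)$, and
that the Euclidean norm obeys $|x|\lesssim\rho(x)^{\alpha_1}$ on bounded sets.
Lebesgue measure is invariant under inversion and under left and right
translations; see \cite[Ch.~XIII]{St}. We put
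$$f*g(x)=\int f(y)g(y^{-1}x)\,dy,\quad \tilde f(x)=f(x^{-1}),\quad
\delta_jf(x)=2^{-Nj}f(2^{-j}\circ x).$$

Let $B(x,r)=\{y:\rho(x^{-1}y)<r\}$. A ball called $J$ always has centre $x_J$
and radius $2^j$ with $j\in\Z$, and $CJ=B(x_J,C2^j)$. For an integer $s\ge0$,
an \emph{$s$-atom} is a function $a$ supported in $B(0,C2^{-s})$ with
$\int a=0$ and $\|a\|_1\lesssim1$.

The symbols $\nabla$, $\Delta$, $H^1$, $H^2$ stand for the Euclidean gradient,
Laplacian and $L^2$ Sobolev spaces. The Euler field is
$$Ef(x)=\frac{d}{dt}f(t\circ x)\Big|_{t=1}=\sum_l\alpha_lx_l\partial_lf(x).$$
A function $h$ is \emph{admissible} if it is supported in $B(0,C)$ and
$\|h\|_2+\|Eh\|_2\lesssim1$, the derivative being taken in the sense of
distributions. Since inversion commutes with dilations, $\tilde h$ is then
admissible too.

Write $K=\Omega\rho^{-N}$, so that $\Omega$ is dilation invariant. Norms and
means of dilation invariant functions are taken over $A_0$. Fix
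$\varphi\in C_c^\infty((1/2,2))$ with $\sum_j\varphi(2^{-j}t)=1$ for $t>0$, and
set
$$S_j\Omega=\Omega\,\rho^{-N}\varphi(2^{-j}\rho)=\delta_jS_0\Omega,
\qquad\text{so that}\qquad K=\sum_jS_j\Omega .$$
By polar coordinates $\|S_j\Omega\|_1\lesssim\|\Omega\|_1$, and if one of
$K_0$, $\Omega$, $S_j\Omega$ has mean zero then all do. Since $E$
differentiates only the radial factor,
\begin{equation}\label{adm}
S_0\Omega\text{ is admissible whenever }\|\Omega\|_\infty\le1 .
\end{equation}
In both theorems we shall normalize so that $\|K_0\|_{L\log L}\le1$, and hence
\begin{equation}\label{llogl}
\int_{A_0}|\Omega|\log(2+|\Omega|)\lesssim1 .
\end{equation}

\section{Left-invariant vector fields}\label{s:fields}

Let $Y_if(x)=\frac d{dt}f(x(te_i))|_{t=0}$ be the left-invariant vector field
that equals $\partial_i$ at the origin, and let $Y=(Y_1,\dots,Y_n)$. Then
$Y_i(f*g)=f*Y_ig$, and $Y_i$ is skew-symmetric on $L^2$ because the measure is
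right-invariant. The gradient at scale $2^k$ is
$$D_k=(D_{k,1},\dots,D_{k,n}),\qquad D_{k,i}=2^{k\alpha_i}Y_i .$$
As dilations are automorphisms, for any $x_0\in\HH$ we have
\begin{equation}\label{scale}
D_k[u(\pi x)]=(Yu)(\pi x),\qquad\text{where }\pi x=2^{-k}\circ(x_0^{-1}x).
\end{equation}

The coefficient of $\partial_l$ in $Y_i$ is a polynomial, homogeneous of degree
$\alpha_l-\alpha_i$ under the dilations. It is therefore constant if
$\alpha_l\le\alpha_i$, and it involves no variable $x_m$ with
$\alpha_m\ge\alpha_l$. Thus
$$Y_i=\partial_i+\sum_{l>i}P_{il}(x_1,\dots,x_{l-1})\,\partial_l .$$
Solving this triangular system gives $\partial_l=\sum_iQ_{li}Y_i$ with
polynomials $Q_{li}$. In particular
$$E=X\cdot Y$$
for a polynomial map $X:\R^n\to\R^n$. Comparing coefficients gives
$X_l=\alpha_lx_l-\sum_{i<l}X_iP_{il}$, so by induction $X_l-\alpha_lx_l$
depends only on $x_1,\dots,x_{l-1}$. Fubini's theorem then yields
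\begin{equation}\label{vol}
|\{x:|X(x)-w|\le t\}|\lesssim t^n\qquad(w\in\R^n,\ t>0).
\end{equation}

All the orthogonality in the paper will be derived from the next lemma.

\begin{lemma}\label{swap}
Let $u,v\in H^1$ have compact support, and let $k\ge k'$. Then
$$\langle D_{k,p}u,D_{k',q}v\rangle
=2^{(k-k')(\alpha_p-\alpha_q)}\langle D_{k,q}u,D_{k',p}v\rangle
+O\big(\langle|D_ku|,|v|\rangle\big).$$
\end{lemma}

\begin{proof}
Integrating by parts twice gives
$$\langle Y_pu,Y_qv\rangle=\langle Y_qu,Y_pv\rangle+\langle[Y_p,Y_q]u,v\rangle$$
for test functions, and hence for $u,v$ by approximation. Multiply by
$2^{k\alpha_p+k'\alpha_q}$, which is at most $2^{k(\alpha_p+\alpha_q)}$. The
field $[Y_p,Y_q]$ is left-invariant and homogeneous, so it is a constant linear
combination of those $Y_l$ with $\alpha_l=\alpha_p+\alpha_q$. Hence
$2^{k(\alpha_p+\alpha_q)}|[Y_p,Y_q]u|\lesssim|D_ku|$.
\end{proof}

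Finally, if $a$ is an $s$-atom and $g\in H^1$ is supported in $B(0,C)$, then
\begin{equation}\label{atom}
\|a*g\|_2\lesssim2^{-\alpha_1s}\|g\|_{H^1}.
\end{equation}
Indeed $a*g(x)=\int a(y)(g(y^{-1}x)-g(x))\,dy$. For smooth $g$ the difference
is $O(|y|\int_0^1|(\nabla g)((ty)^{-1}x)|\,dt)$, since the group law is
polynomial and only bounded $x,y$ occur. Now use $|y|\lesssim2^{-\alpha_1s}$,
Minkowski's inequality and the left invariance of the measure.

\section{Proof of Theorem \ref{L2}. Reduction to a single scale}
\label{s:cotlar}

We deduce the theorem from the following estimate, which is proved in the next
two sections.

\begin{proposition}\label{L2key}
If $a$ is an $s$-atom and $h$ is admissible, then
$\|f*a*h\|_2\lesssim2^{-\eps s}\|f\|_2$.
\end{proposition}

Suppose first that $\Omega$ is bounded and has mean zero, and let
$T_jf=f*S_j\Omega$. Then
$$T_jT_{j'}^*f=f*\widetilde{S_{j'}\Omega}*S_j\Omega,\qquad
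T_j^*T_{j'}f=f*S_{j'}\Omega*\widetilde{S_j\Omega}.$$
If $j'\le j$, rescale so that $j=0$. In each product, after division by
$\|\Omega\|_\infty$, the first kernel is a $(j-j')$-atom and the second is
admissible. If $j'>j$, take adjoints. Proposition \ref{L2key} and Young's
inequality thus give
$$\|T_jT_{j'}^*\|+\|T_j^*T_{j'}\|\lesssim\gamma(j-j')^2,\qquad
\gamma(d)=\min(\|\Omega\|_1,2^{-\eps|d|}\|\Omega\|_\infty).$$
Under this hypothesis the Cotlar--Stein lemma \cite[Ch.~VII, \S2]{St} asserts
that every finite sum of the $T_j$ has norm $O(\sum_d\gamma(d))$.

For general $\Omega$ of mean zero and $m\ge0$, let $\Omega^m$ be the
restriction of $\Omega$ to $\{2^m\le1+|\Omega|<2^{m+1}\}$, minus its mean. Then
$\Omega=\sum_m\Omega^m$ in $L^1$, and $\|\Omega^m\|_\infty\lesssim2^m$. Apply
the preceding bound to each $\Omega^m$, splitting the sum in $d$ at
$|d|=C(m+1)$. By \eqref{llogl},
$$\Big\|\sum_{|j|\le R}f*S_j\Omega\Big\|_2
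\lesssim\sum_{m\ge0}\big((m+1)\|\Omega^m\|_1+2^{-m}\big)\|f\|_2
\lesssim\|f\|_2 .$$
For a test function $f$ the sum on the left tends pointwise to $Tf$ as
$R\to\infty$, so Fatou's lemma gives Theorem \ref{L2}.

\section{Proof of Theorem \ref{L2} continued. The kernel as a divergence}
\label{s:div}

We shall express $a*h$ through derivatives of functions that vary slowly in a
fixed direction.

\begin{definition}
A compactly supported function $u\in H^1$ is \emph{$(k,w,\theta)$-flat, with
majorant} $G\in L^2$, if almost everywhere
$$|D_ku|\le G\qquad\text{and}\qquad|u|+|w\cdot D_ku|\le\theta G .$$
\end{definition}

For fixed $(k,w,\theta)$, flat functions may be added by adding their
majorants.

Given $s\ge0$, we put from now on
$$\theta=2^{-\alpha_1s/3},\qquad\W=\{w\in\theta\Z^n:|w|\le C\},$$
and for $w\in\W$ we define the \emph{sector}
$$\Sigma_w=\{x\in B(0,C):|X(x)-w|\le C\theta\}.$$
Then $\#\W\lesssim\theta^{-n}$, and $|\Sigma_w|\lesssim\theta^n$ by
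\eqref{vol}. Since $X$ and the group law are polynomial,
\begin{equation}\label{stable}
|X(yxy')-X(x)|\lesssim\theta^3\qquad
\text{if }\rho(x)\lesssim1\text{ and }\rho(y),\rho(y')\lesssim2^{-s}.
\end{equation}

\begin{lemma}\label{decomp}
If $a$ is an $s$-atom and $h$ is admissible, then
$$a*h=r+\sum_{i=1}^n\sum_{w\in\W}Y_iu^{i,w},$$
where $\|r\|_1\lesssim\theta$, each $u^{i,w}$ is $(0,w,\theta)$-flat with a
majorant $G^w$ that vanishes outside $\Sigma_w$, and
$\sum_w\|G^w\|_2^2\lesssim1$.
\end{lemma}

\begin{proof}
Let $\psi=(1-\Delta)^{-1}h$. By Plancherel's theorem
$\|\psi\|_{H^2}\lesssim1$. Likewise $\|E\psi\|_{H^2}\lesssim1$, because
$$(1-\Delta)E\psi=Eh-2\sum_l\alpha_l\partial_l^2\psi$$
as tempered distributions. Take a smooth cutoff $\chi$ equal to $1$ on the ball
$B(0,C)$ that supports $h$. Inserting $\partial_l=\sum_iQ_{li}Y_i$ into
$h=\chi\psi-\sum_l\chi\,\partial_l\partial_l\psi$, we obtain
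$h=g_0+\sum_{i=1}^nY_ig_i$, where
$$g_i=-\sum_l\chi Q_{li}\,\partial_l\psi,\qquad
g_0=\chi\psi+\sum_{i,l}Y_i(\chi Q_{li})\,\partial_l\psi .$$
As $E\partial_l\psi=\partial_lE\psi-\alpha_l\partial_l\psi$, the functions
$g_0$, $g_i$, $Eg_i$ have $H^1$ norm $O(1)$. They are supported in a fixed
ball. By \eqref{atom} and Cauchy--Schwarz, $r=a*g_0$ satisfies
$\|r\|_1\lesssim\theta^3$.

Choose $\zeta\in C_c^\infty(\R^n)$ whose integer translates sum to $1$, and let
$\chi_w=\zeta((X-w)/\theta)$. On the support of $\chi$, the $\chi_w$ with
$w\in\W$ sum to $1$, have bounded overlap, and have derivatives of order $l$ of
size $O(\theta^{-l})$. Fix $i\ge1$, write $g=g_i$, and set
$$u^{i,w}=a*(\chi_wg),\qquad
m_w^2=\int_{\operatorname{supp}\chi_w}
\big(|g|^2+|\nabla g|^2+|Eg|^2+|\nabla Eg|^2\big).$$
The asserted identity holds, and $\sum_wm_w^2\lesssim1$. By \eqref{stable},
$u^{i,w}$ is supported in $\Sigma_w$. The product rule and $E=X\cdot Y$ give
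\begin{align*}
Yu^{i,w}&=a*(\chi_wYg)+a*(gY\chi_w),\\
w\cdot Yu^{i,w}&=a*\big(\chi_w\,(w-X)\cdot Yg\big)
+a*\big(\chi_wEg+g\,w\cdot Y\chi_w\big).
\end{align*}
By Young's inequality, the first terms on the right have $L^2$ norms $O(m_w)$
and $O(\theta m_w)$ respectively. The functions $\chi_wg$, $\chi_wEg$ and
$gY\chi_w$ have $H^1$ norm $O(\theta^{-2}m_w)$, and \eqref{atom} gains a factor
$\theta^3$. So the second terms, and $u^{i,w}$ itself, have $L^2$ norm
$O(\theta m_w)$. We may therefore take
\[
G^w=\sum_{i=1}^n\big(|Yu^{i,w}|+\theta^{-1}|u^{i,w}|
+\theta^{-1}|w\cdot Yu^{i,w}|\big).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{L2} continued. Orthogonality along lines}

Here is the quantitative form of \eqref{idea}. For comparison, Cauchy--Schwarz
alone gives the conclusion without the factor $(\kappa/(L\eta))^{1/2}$.

\begin{lemma}\label{lines}
Let $0<\eta\le\kappa$ and $L\ge1$. Let $V$ be a subset of
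$\{w\in\eta\Z^n:|w|\le C\}$ of diameter $O(L\eta)$. Suppose that functions
$F^w\in L^2(\HH;\R^n)$ and numbers $m_w\ge0$ satisfy
\begin{gather}
\|F^w\|_2\lesssim m_w,\qquad\|w\cdot F^w\|_2\lesssim\kappa m_w,\label{perp}\\
|\langle F^w_p,F^{w'}_q\rangle-\langle F^w_q,F^{w'}_p\rangle|
\lesssim\kappa m_wm_{w'}\label{sym}
\end{gather}
for all $w,w'\in V$ and all $p,q$. Then
$$\Big\|\sum_{w\in V}F^w\Big\|_2^2\lesssim
\Big(\frac\kappa{L\eta}\Big)^{1/2}L^n\sum_{w\in V}m_w^2 .$$
\end{lemma}

\begin{proof}
We estimate the $i$th component. If $w-w'=te_i$, then by \eqref{sym}
\begin{align*}
t\,\langle F_i^w,F_i^{w'}\rangle
&=\langle w\cdot F^w,F_i^{w'}\rangle-\langle w'\cdot F^w,F_i^{w'}\rangle\\
&=\langle w\cdot F^w,F_i^{w'}\rangle-\langle F_i^w,w'\cdot F^{w'}\rangle
+O(\kappa m_wm_{w'}).
\end{align*}
So \eqref{perp} gives
$|\langle F_i^w,F_i^{w'}\rangle|\lesssim\min(1,\kappa/|t|)\,m_wm_{w'}$. We have
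$$1+\sum_{1\le d\lesssim L}\min\Big(1,\frac\kappa{d\eta}\Big)
\le1+\sum_{1\le d\lesssim L}\Big(\frac\kappa{d\eta}\Big)^{1/2}
\lesssim\Big(\frac{\kappa L}\eta\Big)^{1/2}.$$
Using $2m_wm_{w'}\le m_w^2+m_{w'}^2$, we deduce that for every line $\ell$
parallel to $e_i$,
$$\Big\|\sum_{w\in V\cap\ell}F_i^w\Big\|_2^2
\lesssim\Big(\frac{\kappa L}\eta\Big)^{1/2}\sum_{w\in V\cap\ell}m_w^2 .$$
Only $O(L^{n-1})$ such lines meet $V$, and we sum over them by Cauchy--Schwarz.
\end{proof}

\begin{corollary}\label{one}
Let $k\in\Z$, $L\ge1$, and let $V\subset\W$ have diameter $O(L\theta)$. If
$u^w$ is $(k,w,\theta)$-flat with majorant $G^w$ for each $w\in V$, then
$$\Big\|\sum_{w\in V}D_ku^w\Big\|_2^2
\lesssim L^{n-1/2}\sum_{w\in V}\|G^w\|_2^2 .$$
\end{corollary}

\begin{proof}
Take $F^w=D_ku^w$, $m_w=\|G^w\|_2$ and $\eta=\kappa=\theta$. Flatness gives
\eqref{perp}. Together with Lemma \ref{swap} for $k=k'$, it gives \eqref{sym}.
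\end{proof}

To prove Proposition \ref{L2key}, let $f$ be a test function and apply Lemma
\ref{decomp}. We have $\|f*r\|_2\lesssim\theta\|f\|_2$. The function
$f*u^{i,w}$ is $(0,w,\theta)$-flat with majorant $|f|*G^w$, and
$$\big\||f|*G^w\big\|_2\le\|f\|_2\|G^w\|_1
\lesssim\theta^{n/2}\|f\|_2\|G^w\|_2 .$$
Corollary \ref{one} with $V=\W$ and $L=1/\theta$ shows that
$\|\sum_wY_i(f*u^{i,w})\|_2^2\lesssim\theta^{1/2}\|f\|_2^2$ for each $i$. Hence
$\|f*a*h\|_2\lesssim\theta^{1/4}\|f\|_2$. Proposition \ref{L2key}, and with it
Theorem \ref{L2}, is proved.

\section{Proof of Theorem \ref{weak}. Reduction to bounded kernels}\label{s:cz}

Normalize so that $\|T\|_{L^2\to L^2}+\|K_0\|_{L\log L}=1$ and $\lambda=1$. The
Calder\'on--Zygmund decomposition \cite[Ch.~I, \S4]{St} writes
$f=g+\sum_Jb_J$. Here $\|g\|_2^2\lesssim\|f\|_1$, the balls $J$ are disjoint
with $\sum_J|J|\lesssim\|f\|_1$, and
\begin{equation}\label{bJ}
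\operatorname{supp}b_J\subset CJ,\qquad\int b_J=0,\qquad\|b_J\|_1\lesssim|J| .
\end{equation}
The $b_J$ are obtained by restricting $f$ to disjoint sets and subtracting the
averages, so the series converges in $L^2$.

Chebyshev's inequality and the $L^2$ bound take care of $Tg$. Since
$\sum_JTb_J$ converges in $L^2$, it remains to prove that
\begin{equation}\label{goal}
\Big|\Big\{\Big|\sum_{J\in\J}Tb_J\Big|>\tfrac12\Big\}\Big|\lesssim\mu,
\qquad\mu:=\sum_{J\in\J}|J|,
\end{equation}
for every finite family $\J$ of these balls. Fix $\J$. The main estimate is

\begin{proposition}\label{main}
There is $\eps_0>0$, depending only on $\HH$, such that for every $s\ge1$ and
every admissible $h$ we can write
$$\sum_{J\in\J}b_J*\delta_{j+s}h=\Phi+\Psi,\qquad
\|\Phi\|_1\lesssim2^{-\eps_0s}\mu,\quad
\|\Psi\|_2\lesssim2^{-\eps_0s}\mu^{1/2}.$$
\end{proposition}

Let us deduce \eqref{goal}. Outside $\bigcup_JCJ$, a set of measure $O(\mu)$,
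we have
$$\sum_JTb_J=\sum_{s\ge1}\sum_Jb_J*S_{j+s}\Omega .$$
In the $s$th term split $\Omega=\Omega_s'+\Omega_s''$, where $\Omega_s'$ is the
restriction of $\Omega$ to $\{|\Omega|\le2^{\eps_0s/2}\}$. By \eqref{bJ} and
\eqref{llogl},
$$\sum_{s\ge1}\sum_J\|b_J*S_{j+s}\Omega_s''\|_1
\lesssim\mu\sum_{s\ge1}\|\Omega_s''\|_1\lesssim\mu .$$
By \eqref{adm}, Proposition \ref{main} applies to
$h=2^{-\eps_0s/2}S_0\Omega_s'$. Summing in $s$, the $\Omega'_s$ contribute a
function of $L^1$ norm $O(\mu)$ plus a function of $L^2$ norm $O(\mu^{1/2})$.
Now \eqref{goal} follows from Chebyshev's inequality.

\section{Proof of Theorem \ref{weak} continued. Overlap of the sectors}

We turn to Proposition \ref{main}. Fix $s\ge1$ and $h$, and let $\theta$, $\W$,
$\Sigma_w$ be as in Section \ref{s:div}. For $J\in\J$ and any function $F$, put
$$\pi_Jx=2^{-j-s}\circ(x_J^{-1}x),\qquad\tau_JF(x)=2^{-Ns}F(\pi_Jx),$$
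so that
\begin{equation}\label{tau}
\|\tau_JF\|_1\sim|J|\,\|F\|_1,\qquad
\|\tau_JF\|_2^2\sim2^{-Ns}|J|\,\|F\|_2^2 .
\end{equation}
By \eqref{bJ} we have $b_J=\tau_Ja_J$ for an $s$-atom $a_J$. A change of
variables and Lemma \ref{decomp} give
\begin{equation}\label{expand}
b_J*\delta_{j+s}h=\tau_J(a_J*h)
=\tau_Jr_J+\sum_{i=1}^n\sum_{w\in\W}\tau_J(Y_iu_J^{i,w}).
\end{equation}
Let $G_J^w$ be the corresponding majorants. Then $\tau_JG_J^w$ vanishes outside
$\pi_J^{-1}\Sigma_w$, a set of measure $O(M|J|)$, where
$$M=\theta^n2^{Ns}.$$
After a few balls are removed, these sets overlap not much more than $M$ times.

\begin{lemma}\label{overlap}
Let $\Lambda\ge1$ and $w\in\W$. There is a family $\J_w\subset\J$ such that
$\sum_{J\in\J\setminus\J_w}|J|\lesssim\mu/\Lambda$, and each point lies in
$O((\Lambda+s)M)$ of the sets $\pi_J^{-1}\Sigma_w$ with $J\in\J_w$.
\end{lemma}

\begin{proof}
Let $B=B(0,C2^{-s})$ with $C$ large, and let $\Sigma^*$ be the product set
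$B\Sigma_wB$. By \eqref{stable} and \eqref{vol}, $|\Sigma^*|\lesssim\theta^n$.
Let $Z$ be the set of points lying in more than $\Lambda M$ of the sets
$\pi_J^{-1}\Sigma^*$, $J\in\J$. Chebyshev's inequality gives
$|Z|\lesssim\mu/\Lambda$. Let $\J_w$ consist of the balls not contained in $Z$.
The first claim holds because the balls are disjoint.

Fix $x$, and consider the balls $J\in\J_w$ with $\pi_Jx\in\Sigma_w$. For such a
$J$ and any $y\in J$,
$$2^{-j-s}\circ(y^{-1}x)=(\pi_Jy)^{-1}(\pi_Jx)\in\Sigma^* .$$
So those of a given radius $2^j$ lie in the set $x(2^{j+s}\circ\Sigma^*)^{-1}$,
of measure $O(M2^{Nj})$. By disjointness there are $O(M)$ of each radius.

Let $I$ be one of these balls with the least radius, say $2^{j_0}$. There are
$O(sM)$ balls with $j<j_0+s$. If $j\ge j_0+s$ and $y\in I$, then
$\rho(x^{-1}y)\lesssim2^{j_0+s}\le2^j$, and so
$$\pi_Jy=(\pi_Jx)\big(2^{-j-s}\circ(x^{-1}y)\big)\in\Sigma^* .$$
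Choosing $y\in I\setminus Z$, we see that there are at most $\Lambda M$ such
$J$.
\end{proof}

The other ingredient is a version of Corollary \ref{one} for many scales at
once, proved in the next section.

\begin{proposition}\label{many}
For $w\in\W$ and $k$ in a finite set of integers, let $u_k^w$ be
$(k,w,\theta)$-flat with majorant $G_k^w$. Then
$$\Big\|\sum_w\sum_kD_ku_k^w\Big\|_2^2
\lesssim\theta^{1/16-n}\sum_w\Big\|\sum_kG_k^w\Big\|_2^2 .$$
\end{proposition}

Granting this, apply Lemma \ref{overlap} with $\Lambda=\theta^{-1/32}$, and note
that $s\lesssim\Lambda$. Sum \eqref{expand} over $J$. Let $\Psi$ collect the
terms $\tau_J(Y_iu_J^{i,w})$ with $J\in\J_w$, and let $\Phi$ collect the rest.
By \eqref{tau} and two applications of Cauchy--Schwarz,
\begin{align*}
\|\Phi\|_1&\lesssim\theta\mu
+\sum_w\sum_{J\notin\J_w}|J|\,\theta^{n/2}\|G_J^w\|_2\\
&\le\theta\mu+\Big(\theta^n\sum_w\sum_{J\notin\J_w}|J|\Big)^{1/2}
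\Big(\sum_J|J|\sum_w\|G_J^w\|_2^2\Big)^{1/2}
\lesssim\Lambda^{-1/2}\mu=\theta^{1/64}\mu .
\end{align*}
By \eqref{scale}, $\tau_J(Y_iu_J^{i,w})=D_{j+s,i}\,\tau_Ju_J^{i,w}$, and
$\tau_Ju_J^{i,w}$ is $(j+s,w,\theta)$-flat with majorant $\tau_JG_J^w$. For each
$i$ we apply Proposition \ref{many} to
$$u_k^w=\sum_{J\in\J_w:\ j+s=k}\tau_Ju_J^{i,w},$$
and keep the $i$th component. With the overlap bound and \eqref{tau}, this
gives
\begin{align*}
\|\Psi\|_2^2&\lesssim\theta^{1/16-n}\sum_w
\Big\|\sum_{J\in\J_w}\tau_JG_J^w\Big\|_2^2\\
&\lesssim\theta^{1/16-n}\,\Lambda M\,2^{-Ns}\sum_J|J|\sum_w\|G_J^w\|_2^2
\lesssim\theta^{1/32}\mu .
\end{align*}
Thus Proposition \ref{main} holds with $\eps_0=\alpha_1/192$.

\section{Proof of Theorem \ref{weak} continued. Interaction between scales}

Only Proposition \ref{many} is left. If all the $\alpha_i$ are equal, it
follows just as Corollary \ref{one} did, since the factor
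$2^{(k-k')(\alpha_p-\alpha_q)}$ in Lemma \ref{swap} is then $1$. In general we
apply Lemma \ref{lines} to each block of coordinates with a common exponent.
Between different blocks that factor supplies decay in $k-k'$, and we use this
decay to verify \eqref{perp} block by block. The terms with $k$ close to $k'$
are made small beforehand, by grouping nearby values of $w$.

\medskip\noindent\emph{Step 1: grouping.}
Let $\eta=\theta^{1/2}$. Partition $\W$ into the non-empty sets
$\W_z=\W\cap(z+[0,\eta)^n)$, $z\in\eta\Z^n$. Each has $O(\eta^{-n})$ elements.
Put
$$v_k^z=\sum_{w\in\W_z}u_k^w,\qquad\Gamma_k^z=\sum_{w\in\W_z}G_k^w,\qquad
F^z=\sum_kD_kv_k^z,$$
$$m_z^2=\eta^{-n}\sum_{w\in\W_z}\Big\|\sum_kG_k^w\Big\|_2^2 .$$
In this notation the proposition reads
\begin{equation}\label{target}
\Big\|\sum_zF^z\Big\|_2^2\lesssim\eta^{1/8-n}\sum_zm_z^2 .
\end{equation}
Since $|w-z|\lesssim\eta$ on $\W_z$, the function $v_k^z$ is $(k,z,C\eta)$-flat
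with majorant $\Gamma_k^z$. By Cauchy--Schwarz,
\begin{equation}\label{size}
\|F^z\|_2\le\Big\|\sum_k\Gamma_k^z\Big\|_2\lesssim m_z .
\end{equation}
Apply Corollary \ref{one} for each $k$, with $V=\W_z$ and $L=1/\eta$. As the
$G_k^w$ are non-negative, we get
\begin{equation}\label{diag}
\sum_k\|D_kv_k^z\|_2^2\lesssim\eta^{1/2-n}\sum_{w\in\W_z}\sum_k\|G_k^w\|_2^2
\le\eta^{1/2}m_z^2 .
\end{equation}

\medskip\noindent\emph{Step 2: separating the exponents.}
For $\alpha\in\R$, let $\Pi_{\le\alpha}$, $\Pi_{>\alpha}$ and $\Pi_\alpha$ be
the orthogonal projections of $\R^n$ onto the span of the $e_i$ with
$\alpha_i\le\alpha$, $\alpha_i>\alpha$ and $\alpha_i=\alpha$ respectively. We
claim that
\begin{equation}\label{block}
\|(\Pi_{\le\alpha}z)\cdot F^z\|_2\lesssim\eta^{1/4}m_z .
\end{equation}
Fix $z$ and $\alpha$, omit the superscript $z$, and write
$$U_k=(\Pi_{\le\alpha}z)\cdot D_kv_k,\qquad
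U'_k=(\Pi_{>\alpha}z)\cdot D_kv_k .$$
Flatness gives $|U_k|\lesssim\Gamma_k$ and $|U_k+U'_k|\lesssim\eta\Gamma_k$.
Hence
$$\langle U_k,U_{k'}\rangle=-\langle U_k,U'_{k'}\rangle
+O\big(\eta\langle\Gamma_k,\Gamma_{k'}\rangle\big).$$
Now $\langle U_k,U'_{k'}\rangle$ is a bounded linear combination of terms
$\langle D_{k,p}v_k,D_{k',q}v_{k'}\rangle$, all with $\alpha_p<\alpha_q$. For
$k\ge k'$, Lemma \ref{swap} therefore yields
$$|\langle U_k,U_{k'}\rangle|\lesssim
2^{-\eps|k-k'|}\|D_kv_k\|_2\|D_{k'}v_{k'}\|_2
+\eta\langle\Gamma_k,\Gamma_{k'}\rangle .$$
Both sides are symmetric in $k,k'$, so this holds for all pairs. Summing, and
using \eqref{diag} and \eqref{size},
$$\Big\|\sum_kU_k\Big\|_2^2\lesssim\sum_k\|D_kv_k\|_2^2
+\eta\Big\|\sum_k\Gamma_k\Big\|_2^2\lesssim\eta^{1/2}m_z^2 ,$$
which is \eqref{block}.

\medskip\noindent\emph{Step 3: a single exponent.}
Fix $\alpha\in\{\alpha_1,\dots,\alpha_n\}$. We check the hypotheses of Lemma
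\ref{lines} for the functions $\Pi_\alpha F^z$, with $\kappa=\eta^{1/4}$ and
$L=1/\eta$. We have $\Pi_\alpha=\Pi_{\le\alpha}-\Pi_{\le\beta}$ for $\beta$
slightly less than $\alpha$, so \eqref{perp} follows from \eqref{size} and
\eqref{block}. The left side of \eqref{sym} vanishes unless
$\alpha_p=\alpha_q=\alpha$. In that case Lemma \ref{swap}, with the two
functions interchanged if $k<k'$, gives
$$\big|\langle D_{k,p}v_k^z,D_{k',q}v_{k'}^{z'}\rangle
-\langle D_{k,q}v_k^z,D_{k',p}v_{k'}^{z'}\rangle\big|
\lesssim\eta\langle\Gamma_k^z,\Gamma_{k'}^{z'}\rangle .$$
Summing in $k,k'$ and using \eqref{size}, we obtain \eqref{sym}. Lemma
\ref{lines} now gives
$$\Big\|\sum_z\Pi_\alpha F^z\Big\|_2^2\lesssim\eta^{1/8-n}\sum_zm_z^2 .$$
Adding over the distinct exponents $\alpha$ proves \eqref{target}. This
establishes Proposition \ref{many}, and hence Theorem \ref{weak}. \qed

\end{document}
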